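# Gram–Schmidt and the $q$-invariance of $SO_q(N)/SO_q(N-2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhuva, Biswas and Saurabh proved that the C\*-algebra $C(SO_q(N)/SO_q(N-2))$ does not depend on $q\in(0,1)$ for $N=3,4,5,6$. Saurabh extended this to all odd $N$. Both proofs use homogeneous C\*-extension theory. We give a short direct proof for all $N\ge3$: the Gram–Schmidt process, applied to the last row of the fundamental matrix, produces Cuntz–Krieger generators. The process stays inside the C\*-algebra because of a dimension count.

## 1. Introduction

Fix $N\ge3$ and $0<q<1$. Let $v=(v_{ij})$ be the fundamental unitary of $C(SO_q(N))$, with the conventions of [KS, §9.3]. Let $\eta:C(SO_q(N))\to C(SO_q(N-2))$ be the restriction map. It sends $v$ to $\mathrm{diag}(1,\tilde v,1)$, where $\tilde v$ is the fundamental unitary of the subgroup. Here $SO_q(1)$ is trivial and $SO_q(2)=\mathbb T$. We study
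$$A_q=C(SO_q(N)/SO_q(N-2))=\{a\in C(SO_q(N)):(\eta\otimes\mathrm{id})\Delta(a)=1\otimes a\}.$$

Put $j'=N+1-j$ and $z_j=v_{Nj'}$. These elements lie in $A_q$, and $\sum_jz_jz_j^*=1$. The circle $\mathrm{diag}(\bar t,1,\dots,1,t)$ commutes with the subgroup. Left translation by it therefore gives an action $\beta$ of $\mathbb T$ on $A_q$, with $\beta_t(z_j)=tz_j$.

Let $m=\lceil N/2\rceil$, so that $m'=m$ for odd $N$ and $m'=m+1$ for even $N$. For $1\le i,j\le N$ write
$$i\to j\quad\iff\quad i\le j\ \text{ and }\ (i,j)\ne(m,m').$$
Let $\mathcal O$ be the Cuntz–Krieger algebra of this relation. It is the universal C\*-algebra generated by partial isometries $S_1,\dots,S_N$ with
$$\sum_iS_iS_i^*=1,\qquad S_i^*S_i=\sum_{j:\,i\to j}S_jS_j^*.\tag{CK}$$
Its gauge action is $S_i\mapsto tS_i$.

**Theorem.** *For all $N\ge3$ and $0<q<1$, the algebra $A_q$ is generated by $z_1,\dots,z_N$, and there is an isomorphism $\mathcal O\cong A_q$ carrying the gauge action to $\beta$. In particular, up to isomorphism, $A_q$ does not depend on $q$.*

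### Previous results

Bhuva, Biswas and Saurabh [BBS] proved $q$-invariance for $N=3,4,5,6$. They find generators using branching rules, construct a chain of extensions, and compare the first few algebras in the chain with their limits at $q=0$. They finish with homotopy invariance of the Ext groups of Pimsner, Popa and Voiculescu [PPV].

Saurabh [S] settled all odd $N$. He starts from the extensions and $K$-groups of [BBS] and computes the relevant Ext groups, using corona factorization and the universal coefficient theorem. Biswas, Deshpande and Saurabh [BDS] then showed, again for odd $N$ and by extension theory, that $A_q$ is isomorphic to its limit at $q=0$. Their relations for that limit amount to (CK).

Hong and Szymański [HS] identified quantum spheres and projective spaces with graph algebras, which covers $N=3$. Giselsson [G] proved torus-equivariant $q$-invariance of the groups $G_q$, using a lifting theorem of Nagy. This covers $N=3,4$, where the subgroup lies in the maximal torus. Matassa and Yuncken [MY] described crystal limits in general as higher-rank graph algebras. The statement about generators is in [BBS], and also follows from [NT, Corollary 2.4].

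### What is new

The proof below treats both parities and all ranks at once. It uses no extension theory, $K$-theory, branching rules, or limits or homotopies in $q$, and the isomorphism is given by explicit formulas. To my knowledge, $q$-invariance is new for even $N\ge8$. Section 5 recovers the results of [BBS] on intermediate algebras and $K$-groups.

Two standard theorems are used. The first is the list of irreducible representations of $A_q$, which the earlier proofs also use. It is stated in §2.2. The second is the following.

**Gauge-invariant uniqueness** [HR, Theorem 2.3]. *Consider the universal Cuntz–Krieger algebra of a finite $0$–$1$ matrix without zero rows or columns. A $\ast$-homomorphism from it is injective if it kills no generator and intertwines the gauge action with a circle action on the target.*

Passing to partial isometries by polar decomposition is an idea familiar from [HS]. The relation $\to$ is the usual condition for standard monomials on a quadric, or for one-row tableaux of types $B$ and $D$ [KN].

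## 2. Relations and representations

### 2.1. The quadratic relations

Put $\rho_i=N/2-i$ for $i<i'$, and $\rho_{i'}=-\rho_i$ for $i\le i'$. Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. The matrix $v$ satisfies $Rv_1v_2=v_2v_1R$, where
$$R^{ab}_{cd}=q^{\delta_{ab}-\delta_{ab'}}\delta_{ac}\delta_{bd}+(q-q^{-1})[a>c]\big(\delta_{ad}\delta_{bc}-q^{\rho_a-\rho_c}\delta_{ba'}\delta_{dc'}\big).$$
The entry of this identity in row $(N,N)$ and column $(i',j')$ is
$$qz_iz_j=q^{\delta_{ij}-\delta_{ij'}}z_jz_i+(q-q^{-1})\Big([j<i]\,z_iz_j-\delta_{ji'}\sum_{a<i}q^{\rho_i-\rho_a}z_{a'}z_a\Big).$$
With $V_j=\operatorname{span}\{z_{a'}z_a:a<j\}$, it gives
$$z_iz_j=qz_jz_i\quad(j<i,\ j\ne i'),\qquad\quad z_{j'}z_j-q^2z_jz_{j'}\in V_j\quad(j<j').\tag{1}$$

It also gives $z_mz_{m'}\in V_m$. To see this, take $(i,j)=(m',m)$. For odd $N$ we get $(q-1)z_m^2\in V_m$. For even $N$ we have $\rho_m=0$ and get $z_mz_{m'}-q^2z_{m'}z_m\in V_m$. Together with (1), this yields $(1-q^4)z_mz_{m'}\in V_m$.

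By (1) and induction, $V_j\subset\sum_{a<j}z_aA_q$ for $j\le m$. Combining these facts,
$$z_iz_j\in\sum_{a<i}z_aA_q\qquad\text{whenever } i\not\to j.\tag{2}$$

### 2.2. The irreducible representations

Let $n=\lfloor N/2\rfloor$ and $u_{ab}=v_{a'b'}$, so that $(z_j)$ is the first row of $u$. The index $j$ has weight $\varepsilon_j$, with $\varepsilon_{j'}=-\varepsilon_j$. On the subgroup $SU_{q_i}(2)$ of the $i$-th simple root, $u$ is block diagonal. Its nontrivial blocks are indexed by the following *$i$-strings*.

| Case | $i$-strings | $q_i$ |
|---|---|---|
| $i<n$ | $\{i,i+1\}$ and $\{(i+1)',i'\}$ | $q$ |
| $i=n$, $N$ even | $\{n-1,n+1\}$ and $\{n,n+2\}$ | $q$ |
| $i=n$, $N$ odd | $\{n,n+1,n+2\}$ | $q^{1/2}$ |

The simple reflection $r_i$ exchanges the two ends of each $i$-string and fixes the other indices. The blocks have spin $\frac12$ or spin $1$. Up to a phase, their upper right entries are $\gamma$ and $\gamma^2$ respectively, where $\gamma$ is Woronowicz's normal generator of $C(SU_{q_i}(2))$.

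The elementary representation $\sigma_i$ on $\ell^2(\mathbb N_0)$ factors through this subgroup and sends $\gamma$ to $-q_i^{D}$, where $D$ is the number operator. So in every case, *the upper right entry of a nontrivial block of $\sigma_i(u)$ is $q^D$, up to a phase.*

For each $k\ne k'$, choose a shortest sequence $i_1,\dots,i_\ell$ with $r_{i_\ell}\cdots r_{i_1}\varepsilon_1=\varepsilon_k$. Let $\pi_k$ be the restriction to $A_q$ of $(\sigma_{i_1}\otimes\dots\otimes\sigma_{i_\ell})\Delta^{(\ell-1)}$, acting on $H=\ell^2(\mathbb N_0^\ell)$. For $k=1$ this means the counit.

**Classification** (Soibelman, Dijkhuizen–Stokman, Neshveyev–Tuset; see [NT, Theorem 2.2]). *Every irreducible representation of $A_q$ is equivalent to $\pi_k\circ\beta_t$ for some $k\ne k'$ and $t\in\mathbb T$.*

In the notation of [NT], take $G=\mathrm{Spin}(N)$, let $S$ be the set of simple roots orthogonal to $\varepsilon_1$, and let $L=\mathbb Z\varepsilon_1$. Then $K^{S,L}$ is the preimage of $SO(N-2)$. That paper takes cosets on the other side. The two conventions are exchanged by transposition, the coproduct-reversing $\ast$-automorphism of $C(G_q)$ that fixes the $\sigma_i$ and the torus characters.

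We need only the following information about $\pi_k$.

**Lemma 1.** *We have $\ell=k-1$ if $k<k'$, and $\ell=k-2$ if $k>k'$. Moreover, $\pi_k(z_j)=0$ for $j>k$, and $\pi_k(z_k)=(q^D)^{\otimes\ell}$ up to a phase.*

*Proof.* By the table, a shortest route from $1$ to $k$ increases the index by one at each step, except for a single increase by two when $k>k'$. This gives $\ell$.

The row $(\pi_k(z_j))_j$ is obtained from $(1,0,\dots,0)$ by multiplying successively by $\sigma_{i_1}(u),\dots,\sigma_{i_\ell}(u)$, each acting on a new tensor factor. Consider a step from $a$ to $b$ along an $i$-string, and suppose that the row so far vanishes beyond position $a$. An $i$-string with an element $\le a$ has no element $>b$, so the new row vanishes beyond position $b$. Its $b$-th entry is the old $a$-th entry tensored with the upper right entry of the block. The lemma follows by induction. ∎

Absorbing the phase into $t$, we label these representations $\pi_{k,t}=\pi_{k,1}\circ\beta_t$, with $\pi_{k,t}(z_k)=t\,(q^D)^{\otimes\ell}$.

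## 3. A dimension count

Fix $k\neq k'$ and $t$, and put $Z_j=\pi_{k,t}(z_j)$. Grade $H$ by total degree, with $H_d=0$ for $d<0$. Then $H_d$ is the eigenspace of $Z_k$ for the eigenvalue $tq^d$, and
$$\sum_d\dim H_d\;y^d=(1-y)^{-\ell}.$$
In particular $H_0=\mathbb C\Omega$ for a unit vector $\Omega$. Let $H^{\mathrm{fin}}$ be the algebraic sum of the $H_d$.

For $j<k$ put $d_j=1+\delta_{jk'}$, and for $j\ge k$ put $d_j=0$. Since $\pi_{k,t}$ kills $V_{k'}$, the relations (1) give $Z_kZ_j=q^{d_j}Z_jZ_k$. Hence $Z_jH_d\subset H_{d+d_j}$.

A *path* will mean a word $\mu=j_1\cdots j_rk$ with $r\ge0$, all $j_a<k$, and $j_1\to\dots\to j_r\to k$. Its *degree* is $d_{j_1}+\dots+d_{j_r}$.

**Lemma 2.** *There are exactly $\dim H_d$ paths of degree $d$.*

*Proof.* If $k\le m'$, then $j_1\cdots j_r$ is an arbitrary weakly increasing word in the letters $1,\dots,\ell$, all of degree one. (For $k=m'$, the letter $m$ cannot occur, since $m\not\to m'$.) The generating function is $(1-y)^{-\ell}$.

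If $k>m'$, the paths correspond to the monomials in $k-1$ commuting variables that are not divisible by the product of the $m$-th and $m'$-th variables. The variable with index $k'<m$ has degree two, and the others have degree one. The generating function is
$$\frac{1-y^2}{(1-y^2)(1-y)^{k-2}}=(1-y)^{-\ell}.\qquad∎$$

Now apply Gram–Schmidt to the ranges of the $Z_j$. Define mutually orthogonal projections $E_1,\dots,E_N$ by letting $E_1+\dots+E_i$ project onto the closure of $\sum_{j\le i}Z_jH$. They preserve the finite-dimensional spaces $H_d$, and
$$(E_1+\dots+E_i)H^{\mathrm{fin}}=\sum_{j\le i}Z_jH^{\mathrm{fin}}.\tag{3}$$
We have $\sum_iE_i=1$ and $E_i=0$ for $i>k$. Also $E_k$ is the projection onto $H_0$, because $\sum_{j<k}Z_jZ_j^*=1-Z_kZ_k^*$ has kernel $H_0$. Put
$$X_i=\Big(1-\sum_{j<i}E_j\Big)Z_i=E_iZ_i,\qquad P_i=\sum_{j:\,i\to j}E_j,\qquad L_i=X_i^*X_i+\sum_{j:\,i\not\to j}Z_jZ_j^*.$$
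By (2),
$$X_iZ_j=0\qquad\text{whenever }i\not\to j.\tag{4}$$

**Lemma 3.** *The operator $X_i$ maps $P_iH$ injectively onto a dense subspace of $E_iH$. The operator $L_i$ is injective.*

*Proof.* Let $Y_i=\sum_{j:\,i\not\to j}Z_jH^{\mathrm{fin}}$. Then
$$H^{\mathrm{fin}}=P_iH^{\mathrm{fin}}+Y_i.\tag{5}$$
Indeed, the $j$-th space in the chain (3) is obtained from the previous one by adding $E_jH^{\mathrm{fin}}$, or equally by adding $Z_jH^{\mathrm{fin}}$. One of these two spaces lies in the right side of (5).

By (3) we have $X_iH^{\mathrm{fin}}=E_iH^{\mathrm{fin}}$, and by (4) we have $X_iY_i=0$. So the maps
$$X_i:P_iH_{d-d_i}\longrightarrow E_iH_d\tag{6}$$
are surjective. For $i\ge k$ they are bijective, since then $P_i=E_i$ and $d_i=0$. For $i<k$ we obtain
$$\dim E_iH_d\le\sum_{j:\,i\to j}\dim E_jH_{d-d_i}.\tag{7}$$

Let $c_i(d)$ count the paths of degree $d$ with first letter $i$. For $i\ge k$ it equals $\dim E_iH_d$. For $i<k$ we have $d_i\ge1$ and $c_i(d)=\sum_{j:\,i\to j}c_j(d-d_i)$. Induction on $d$ now gives $\dim E_iH_d\le c_i(d)$ for all $i$. By Lemma 2, both sides sum over $i$ to $\dim H_d$. So these inequalities, and hence (7), are equalities. Thus all the maps (6) are bijective, which proves the first claim.

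Since $L_i$ preserves degrees, it suffices for the second claim to consider $\xi\in H_d$ with $L_i\xi=0$. Then $X_i\xi=0$ and $\xi\perp Y_i$. By (5), write $\xi=\xi_1+\xi_2$ with $\xi_1\in P_iH^{\mathrm{fin}}$ and $\xi_2\in Y_i$. Then $X_i\xi_1=0$, so $\xi_1=0$. Thus $\xi\in Y_i\cap Y_i^\perp=0$. ∎

## 4. Proof of the theorem

We use one elementary fact: *a positive element $a$ of a unital C\*-algebra is invertible if it is injective in every irreducible representation.* Indeed, if $0$ is in the spectrum of $a$, extend the corresponding character of $C^*(1,a)$ to a pure state. Its GNS vector is killed by $a$.

**Step 1: the Gram–Schmidt projections come from $A_q$.** We construct inductively $e_1,\dots,e_N\in A_q$ such that $\pi(e_i)=E_i$ in every representation $\pi=\pi_{k,t}$. Given $e_1,\dots,e_{i-1}$, put
$$x_i=\Big(1-\sum_{j<i}e_j\Big)z_i,\qquad h_i=x_i^*x_i+\sum_{j:\,i\not\to j}z_jz_j^*,\qquad e_i=x_ih_i^{-1}x_i^*.\tag{8}$$
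The inverse exists because $\pi(h_i)=L_i$ is always injective.

By (4), $X_iL_i=X_iX_i^*X_i$, and so $L_i$ commutes with $X_i^*X_i$. Therefore
$$\pi(e_i)X_i=X_iL_i^{-1}X_i^*X_i=X_iX_i^*X_iL_i^{-1}=X_i.$$
Thus $\pi(e_i)$ is the identity on $E_iH=\overline{X_iH}$. It vanishes on the orthogonal complement $\ker X_i^*$. Hence $\pi(e_i)=E_i$.

The $\pi_{k,t}$ separate the elements of $A_q$, so the $e_i$ are projections with sum $1$.

**Step 2: an embedding of $\mathcal O$.** Put
$$p_i=\sum_{j:\,i\to j}e_j,\qquad s_i=x_ip_i\,\big(p_ix_i^*x_ip_i+1-p_i\big)^{-1/2}.\tag{9}$$
The element in parentheses is invertible, again by Lemma 3. Clearly $s_i^*s_i=p_i$. The range of the partial isometry $\pi(s_i)$ is $X_iP_iH$. This space is therefore closed, and so it equals $E_iH$. Thus $s_is_i^*=e_i$, and the $s_i$ satisfy (CK).

Formulas (8) and (9) show that $s_i\in C^*(z_1,\dots,z_N)$, that $\beta_t(e_i)=e_i$, and that $\beta_t(s_i)=ts_i$. Each $s_i$ is nonzero, since $p_i\ge e_N$ and $\pi_{N,1}(e_N)\ne0$. By gauge-invariant uniqueness, $S_i\mapsto s_i$ is an equivariant isomorphism of $\mathcal O$ onto $B=C^*(s_1,\dots,s_N)$.

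**Step 3: $B=A_q$.** For $k\ne k'$, let $\Pi_k(a)$ be the norm-continuous function $t\mapsto\pi_{k,t}(a)$. By (9),
$$\pi_{k,t}(s_j)=0\quad(j>k),\qquad\pi_{k,t}(s_k)=t\,|\Omega\rangle\langle\Omega|.\tag{10}$$

For a path $\mu=j_1\cdots j_rk$, put $s_\mu=s_{j_1}\cdots s_{j_r}s_k$ and $\xi_\mu=\pi_{k,1}(s_\mu)\Omega$. No path is a proper initial segment of another, so (CK) gives $s_\mu^*s_\nu=\delta_{\mu\nu}p_k$. Hence the $\xi_\mu$ are orthonormal. Each $\xi_\mu$ is homogeneous of the same degree as $\mu$, so by Lemma 2 they form a basis of $H$.

Write $|\mu|$ for the length of $\mu$. For integers $c,d\ge0$,
$$\pi_{k,t}\big(s_\mu s_k^c(s_k^*)^ds_\nu^*\big)=t^{|\mu|-|\nu|+c-d}\,|\xi_\mu\rangle\langle\xi_\nu|.\tag{11}$$
These functions of $t$ span a dense subspace of $C(\mathbb T,\mathcal K(H))$.

For $1\le k\le N$, let $J_k$ be the closed ideal of $A_q$ generated by $s_k,\dots,s_N$, and let $J_{N+1}=0$. When $k\ne k'$, equations (10) and (11) give
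$$\Pi_k(J_k)=C(\mathbb T,\mathcal K(H))=\Pi_k(B\cap J_k).$$
So for $a\in J_k$ we can choose $b\in B\cap J_k$ with $\Pi_k(a-b)=0$. When $k=k'$, take $b=0$.

In both cases $a-b$ is killed by every $\pi_{l,t}$ with $l\le k$, since those with $l<k$ kill all of $J_k$. By (10), these include all irreducible representations of $A_q/J_{k+1}$. Thus $a-b\in J_{k+1}$.

We have shown that $J_k\subset B+J_{k+1}$ for every $k$. Since $J_1=A_q$ and $J_{N+1}=0$, it follows that $A_q=B=C^*(z_1,\dots,z_N)$. ∎

## 5. Intermediate algebras and $K$-groups

The intermediate algebras $B_r^{2n+1}$ and $D_r^{2n}$ of [BBS] are the quotients $\Pi_k(A_q)$, with $k=r$ for $r\le n$ and $k=r+1$ for $r>n$. Their $q$-invariance is proved there for $r\le n+2$.

**Corollary 4.** *For every $k\ne k'$, the algebra $\Pi_k(A_q)$ is the Cuntz–Krieger algebra of the relation $\to$ restricted to $\{j:j\to k\}$. In particular it does not depend on $q$, and $\Pi_N$ is faithful.*

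*Proof.* By the proof of Lemma 3, $\Pi_k(s_j)\ne0$ exactly when some path begins with $j$, that is, when $j\to k$. Apply gauge-invariant uniqueness, with the circle acting by rotation of the variable $t$. ∎

For example, when $N=k=3$ there is one path of each degree $d$. In the resulting basis, $\Pi_3(s_1)=t\otimes U^2$ with $U$ the unilateral shift, while $\Pi_3(s_2)$ and $\Pi_3(s_3)$ take values of rank one. Conjugating by $\mathrm{diag}(t^{-\lfloor d/2\rfloor})$ gives
$$C(SO_q(3))\cong C^*\big(C(\mathbb T)\otimes\mathcal K,\ 1\otimes U^2\big).$$
This is the $2$-torsioned quantum double suspension $\Sigma_2^2C(\mathbb T)$ of [BBS].

Below, $s_j$ and $e_j$ denote their images under $\Pi_k$.

**Corollary 5.** *Let $k>m'$; the case $k=N$ is $A_q$ itself. The groups $(K_0,K_1)$ of $\Pi_k(A_q)$ are*
$$(\mathbb Z\oplus\mathbb Z/2,\ \mathbb Z)\ \text{ for odd }N,\qquad(\mathbb Z^2,\ \mathbb Z^2)\ \text{ for even }N.$$
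*The group $K_0$ is generated by $[1]$ and $[\sum_{j>m}e_j]$. The group $K_1$ is generated by the unitary $s_k+1-e_k$, together with $s_m+s_{m+1}^*+\sum_{j<m}e_j$ when $N$ is even. For $k\le m'$ with $k\ne k'$, both groups are $\mathbb Z$, generated by $[1]$ and $[s_k+1-e_k]$ respectively.*

*Proof.* Let $M$ be the matrix of the restricted relation. We use the standard computation from the Toeplitz extension of the graph [P]. It identifies $K_0$ with $\operatorname{coker}(1-M^{T})$, sending $[e_j]$ to the class of the basis vector $\delta_j$. Its index map identifies $K_1$ with $\ker(1-M^{T})$.

For $k>m'$, put $f_i=\sum_{i<j\le k}\delta_j$. Then $f_0,\dots,f_{k-1}$ is a basis of $\mathbb Z^k$, and $f_k=0$. The map $1-M^T$ sends $\delta_i$ to $-f_i$ for $i\ne m$. It sends $\delta_m$ to $f_{m-1}-2f_m$ for odd $N$, and to $-f_{m+1}$ for even $N$. This gives the stated cokernel, generated by $f_0$ and $f_m$. The kernel has basis $\delta_k$, together with $\delta_m-\delta_{m+1}$ for even $N$.

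In the Toeplitz algebra, the canonical lift of $s_i$ has the lift of $p_i$ as its source projection. Its range projection falls short of the lift of $e_i$ by a projection of class $\delta_i$. So the two unitaries have indices $-\delta_k$ and $\delta_{m+1}-\delta_m$, as required. For $k\le m'$ the same computation applies with no exceptional index. ∎
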